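# Algebraic Curves Whose Arc Length Is a Logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1775 Euler conjectured that no algebraic plane curve has an arc length expressed simply by a logarithm. We disprove this conjecture. The simplest counterexample is the quartic $3(x^2+y^2)^2-2x(x^2+y^2)+y^2=0$. We prove that counterexamples of degree $d$ exist if and only if $d$ is even and $d\ge4$. We classify those of degree four: up to similarity, they correspond to the rational numbers in $[0,1)$. Finally, we show that every smooth arc without inflection points is a $C^\infty$-limit of arcs of counterexamples, and that every continuous path is a uniform limit of such arcs. The restrictions come from the poles of the squared arc element. The approximation is based on the additivity of arc length under addition of curves with parallel tangents.

*Mathematics Subject Classification:* 14H50; 14P05; 53A04; 41A30.

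## 1. Introduction

The arc length of an algebraic plane curve is an abelian integral. Deciding which integrals arise in this way is one of the oldest inverse problems of geometry.

In a memoir written in 1775, Euler [1] proposed two impossibility statements for which he had no proof. The first says that the circle is the only algebraic curve whose arcs are expressed simply by circular arcs. He later refuted it himself [2]. The second says that there is no algebraic curve at all whose arcs are expressed simply by logarithms. The word "simply" excludes an additional algebraic term, such as the one in the arc length of a parabola. Thus Euler conjectured a negative answer to the following question.

**Problem 1.** Does there exist a real algebraic plane curve whose arc length is
$$s=c\log v+\mathrm{const},\tag{1}$$
where $c$ is a real constant and $v$ is a positive algebraic function of the point of the curve?

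Write $z=x+iy$, and let $f$ be the unit tangent vector, so that $dz=f\,ds$. The problem then takes the following form.

**Reformulation 1.** Find algebraic functions $v$ and $f$ on a real interval, with $v$ positive and non-constant and $|f|=1$, such that $\int f\,dv/v$ is algebraic.

The obvious attempt is $f=v^k$. It fails, because $|f|=1$ forces $k$ to be imaginary, and then either $f$ is transcendental or the integral is a logarithm. The reality conditions are therefore essential. Without them, the circle would be a solution.

Several neighbouring problems have classical answers. The curves with algebraic arc length are the evolutes of algebraic curves; see Humbert [4]. Serret [7] constructed algebraic curves whose arc length is an elliptic integral of the first kind, by prescribing $|dz|$ and making the residues of $dz$ vanish. Farouki and Sakkalis [3] proved that lines are the only plane curves with a rational unit-speed parameterization. Shapiro and Tahar [8] recently studied rectifiability through the quadratic differential $dx^2+dy^2$. We are not aware of an earlier proof or disproof of Euler's statement about logarithms.

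The answer to Problem 1 is positive. The curve $z=2/(t^2+2it+3)$ is the quartic
$$3(x^2+y^2)^2-2x(x^2+y^2)+y^2=0.\tag{2}$$
Since $|t^2+2it+3|^2=(t^2+1)(t^2+9)$, we have
$$ds=\frac{4\,dt}{(t^2+9)\sqrt{t^2+1}},\qquad s=\frac{\sqrt2}{6}\,\log\frac{3\sqrt{t^2+1}+\sqrt8\,t}{3\sqrt{t^2+1}-\sqrt8\,t}.$$

The main contribution of this paper is to determine how far the conjecture fails. We find all solutions of the smallest degree (Theorem 2) and all degrees in which solutions exist (Theorem 3). We also prove that the solutions are dense among locally convex arcs (Theorem 4).

The paper is organized as follows. Section 2 contains the definitions. In Section 3, we turn condition (1), which concerns a single arc, into restrictions on the whole complex curve. In Section 4, we classify the quartic solutions and construct solutions of higher degree. In Section 5, we present and prove an approximation algorithm. Section 6 contains a related example in space and two remaining questions.

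## 2. Curves and arc elements

By a *curve* $\mathcal C$ of degree $d$ we mean the zero set of an irreducible polynomial $F\in\mathbb R[x,y]$ of degree $d$ with infinitely many real zeros. Such a polynomial is also irreducible over $\mathbb C$. An *arc* of $\mathcal C$ is a real-analytic map from an interval to $\mathcal C\subset\mathbb R^2$ with nowhere vanishing derivative.

**Definition 1.** An arc is *logarithmic* if (1) holds along it, where $c\in\mathbb R\setminus\{0\}$ and $v$ is a positive analytic function that is algebraic over $\mathbb C(x,y)$. A curve is *logarithmic* if it has a logarithmic arc.

This property is preserved by similarities. After rescaling the curve, we can always achieve $c=1$.

**Notation.** Let $X$ be the compact Riemann surface obtained by normalizing the complex projective closure of $\mathcal C$. The functions
$$z=x+iy,\qquad w=x-iy$$
are non-constant and generate the field of meromorphic functions on $X$. Complex conjugation acts on $X$ and exchanges $z$ with $\bar w$. Hence $\deg z=\deg w$. The fixed points of conjugation, called *real points*, form finitely many analytic circles, on which $w=\bar z$.

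As in [8], we use the meromorphic quadratic differential
$$Q=dx^2+dy^2=dz\,dw.$$
Along every arc, $Q=ds^2$.

**Definition 2.** Suppose that $Q$ has a pole of order at most two at $P\in X$. In a local coordinate $\tau$ centered at $P$, write $Q=(r+O(\tau))\,d\tau^2/\tau^2$. The number $r=r(P)$ is the *quadratic residue* of $Q$ at $P$.

The quadratic residue does not depend on the coordinate.

## 3. Reduction to conditions on the complex curve

**Theorem 1 (necessary conditions).** *Let $\mathcal C$ be a logarithmic curve, with $c$ as in (1). Then:*

1. *Every pole $P$ of $Q$ has order at most two. Moreover, $r(P)\ge0$ and $\sqrt{r(P)}\in c\,\mathbb Q$.*
2. *The functions $z$ and $w$ have no common pole. The curve is bounded, and its degree is $2\deg z$.*
3. *There is a real point of $X$ at which $dz=dw=0$.*

*Proof.* (1) The algebraic function $v$ is meromorphic on a connected finite branched cover $\pi\colon Y\to X$. The equality
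$$\pi^*Q=c^2(dv/v)^2\tag{3}$$
holds along an arc, and therefore on all of $Y$.

Let $Q$ have order $m$ at $P$, and let $P'\in\pi^{-1}(P)$ have ramification index $e$. The left side of (3) has order $e(m+2)-2$ at $P'$. The right side has order at least $-2$. Hence $m\ge-2$. Comparing quadratic residues gives
$$e^2r(P)=c^2(\operatorname{ord}_{P'}v)^2.$$

(2) At a common pole of $z$ and $w$, the differential $Q$ would have a pole of order at least four. This contradicts part (1). A real pole of $z$ would also be a pole of $w$, so there is none, and $\mathcal C$ is bounded.

The degree of $\mathcal C$ is the degree of a generic combination $\alpha z+\beta w$. Since the poles of $z$ and $w$ are disjoint, this degree is $\deg z+\deg w=2\deg z$.

(3) We use Newton's argument about ovals [6, Book I, Lemma XXVIII]. Let $O\subset X$ be the circle of real points that contains the lift of a logarithmic arc. Suppose that $dz$ has no zero on $O$. Then $z|_O$ is a closed regular analytic curve of some length $L>0$. Thus $x$ and $y$ are $L$-periodic analytic functions of $s\in\mathbb R$.

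On the given arc, $v=\exp((s-s_0)/c)$ satisfies an equation
$$\sum_{j=0}^Np_j(x,y)v^j=0,$$
where the $p_j$ are polynomials and $p_N$ does not vanish identically on $\mathcal C$. By analyticity, this equation holds for all $s\in\mathbb R$. Fix $s$ with $p_N(x(s),y(s))\ne0$. Then the infinitely many distinct numbers $v(s+lL)$, $l\in\mathbb Z$, are roots of one non-zero polynomial. This is impossible.

So $dz$ vanishes at a point of $O$. Since $w=\bar z$ on $O$, the differential $dw$ vanishes there too. ∎

We call a point as in part (3) a *real cusp*.

**Corollary 1.** *Euler's statement holds for unbounded curves, for curves without real cusps, for curves of odd degree and for conics.*

*Proof.* Only conics need comment. A logarithmic conic would have $\deg z=1$. Then $z\colon X\to\mathbb P^1$ is an isomorphism and $dz$ has no zeros, contrary to part (3). ∎

## 4. Solving Euler's problem

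### 4.1. Curves of degree four

For $q\ge2$, let $\mathcal Q_q$ be the curve
$$z=\frac1{(t+i)^2+q^2},\qquad t\in\mathbb R.$$
It is the inverse of a parabola with respect to a point of its axis. Its equation is
$$4(q^2-1)(x^2+y^2)^2-4x(x^2+y^2)+y^2=0.$$
Define
$$\rho(q)=\frac{q+1}{q-1}\sqrt{\frac{q-2}{q+2}}=\sqrt{\frac{q^3-3q-2}{q^3-3q+2}}.$$
The second expression shows that $\rho$ is an increasing bijection from $[2,\infty)$ to $[0,1)$.

**Theorem 2 (classification of quartics).** *A curve of degree at most four is logarithmic if and only if it is similar to $\mathcal Q_q$ for some $q\ge2$ with $\rho(q)\in\mathbb Q$. Different values of $q$ give non-similar curves.*

*Proof.* ($\Rightarrow$) By Corollary 1 and Theorem 1, the degree is four and $\deg z=\deg w=2$.

*Step 1: the curve is an inverse of a parabola.* Let $P$ be a real cusp, and translate the curve so that $z(P)=w(P)=0$. Both functions have a double zero at $P$, and hence no other zero. Thus $Z=1/z$ and $W=1/w$ each have a double pole at $P$ and no other pole.

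In a real local coordinate at $P$, the leading coefficients of $Z$ and $W$ are complex conjugate. After a rotation of the curve, they are equal. Then
$$t=\frac{Z-W}{4i}$$
has at most a simple pole at $P$ and no other pole. This function is not constant, since otherwise $z$ alone would generate the function field and would have degree one.

Therefore $t\colon X\to\mathbb P^1$ is an isomorphism, and it is real at real points. The function $(Z+W)/2$ is a real quadratic polynomial in $t$. After a real affine change of $t$ and a real rescaling of $z$, we obtain
$$Z=(t+i)^2-b^2,\qquad W=(t-i)^2-\bar b^2,\qquad Q=\frac{4(t^2+1)\,dt^2}{Z^2W^2},$$
for some $b=p+iq$ with $p,q\in\mathbb R$.

*Step 2: the quadratic residues.* If $b=0$, then $Q$ has a pole of order three at $t=-i$. Hence $b\ne0$, and $Z$ has two simple zeros $t_\pm=-i\pm b$. At these points,
$$Z'(t_\pm)=\pm2b,\qquad t_\pm^2+1=b^2\Big(1\mp\frac{2i}b\Big),\qquad W(t_\pm)=4i(q\mp1)(p\mp i).$$
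We have $W(t_\pm)\ne0$, because $z$ and $w$ have no common pole. The quadratic residues $r_\pm=r(t_\pm)$ are therefore
$$r_\pm=-\frac{1\mp2i/b}{16(q\mp1)^2(p\mp i)^2}.\tag{4}$$

*Step 3: positivity.* By Theorem 1, the numbers $\lambda_\pm=16(q\mp1)^2r_\pm$ are real and non-negative. Formula (4) says that
$$1-\frac{2i}b=-\lambda_+(p-i)^2,\qquad 1+\frac{2i}b=-\lambda_-(p+i)^2.\tag{5}$$
Adding these equations gives
$$2=(\lambda_++\lambda_-)(1-p^2)+2ip(\lambda_+-\lambda_-).$$

Suppose that $p\neq0$. Then $\lambda_+=\lambda_-=1/(1-p^2)$. Subtracting the equations in (5) now gives $b=p-1/p$, which contradicts $\operatorname{Re}b=p$.

Hence $p=0$. Replacing $b$ by $-b$ if necessary, we may assume that $q>0$. The first equation in (5) becomes $\lambda_+=1-2/q$, so $q\ge2$. Thus the curve is $\mathcal Q_q$. By (4), we have $r_->0$ and $\sqrt{r_+/r_-}=\rho(q)$. This number is rational by Theorem 1.

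($\Leftarrow$) On $\mathcal Q_q$,
$$ds=\frac{2\sqrt{t^2+1}\,dt}{\big(t^2+(q+1)^2\big)\big(t^2+(q-1)^2\big)}
=\frac1{2q}\left(\frac{q(q+2)}{t^2+(q+1)^2}-\frac{q(q-2)}{t^2+(q-1)^2}\right)\frac{dt}{\sqrt{t^2+1}}.$$
Put
$$\eta=\frac t{\sqrt{t^2+1}},\qquad k_\pm=\frac{\sqrt{q(q\pm2)}}{q\pm1}.$$
Then $|\eta|<1$, $0\le k_\pm<1$ and $k_-/k_+=\rho(q)$. The substitution gives
$$ds=\frac1{2q}\left(\frac{k_+^2}{1-k_+^2\eta^2}-\frac{k_-^2}{1-k_-^2\eta^2}\right)d\eta,$$
and hence
$$s=\frac{k_+}{4q}\log\left[\frac{1+k_+\eta}{1-k_+\eta}\left(\frac{1-k_-\eta}{1+k_-\eta}\right)^{\rho(q)}\right].$$
If $\rho(q)$ is rational, the expression in square brackets is a positive algebraic function of $t=(1/z-1/w)/(4i)$. So the curve is logarithmic.

Finally, the poles of $Q$ on $\mathcal Q_q$ are $t_\pm$ and their conjugates. Thus $\rho(q)^2$ is the ratio of the smallest to the largest quadratic residue at these poles. A similarity multiplies $Q$ by a positive constant, so it preserves $\rho(q)$ and hence $q$. ∎

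**Example 1.** The value $\rho=0$ corresponds to $q=2$. Enlarging $\mathcal Q_2$ by the factor $2$ gives the quartic (2).

### 4.2. Curves of higher degree

The next family is obtained by the residue method of Serret [7]. For an integer $n\ge2$, put
$$a=\sqrt{\frac{n-1}{n+1}},\qquad \mu=\frac{2a}{1+a^2}=\sqrt{1-\frac1{n^2}}.$$
This value of $a$ makes the residue of $\zeta^{n-1}(\zeta^2-1)(\zeta-a)^{-2}\,d\zeta$ vanish. Let $\mathcal E_n$ be the curve
$$z_n=\zeta^n\,\frac{1+a\zeta}{\zeta-a},\qquad \zeta=e^{i\varphi},\quad\varphi\in\mathbb R.$$

**Lemma 1.** *We have $dz_n=e^{i\theta_n}\,ds_n$, where $s_n$ and $\theta_n$ are real-analytic functions of $\varphi$ given by*
$$s_n=n\log(1-\mu\cos\varphi),\qquad e^{i\theta_n}=-\zeta^n\,\frac{1-a\zeta}{\zeta-a}.\tag{6}$$
*Moreover,*
$$\frac{d\theta_n}{d\varphi}=n-\frac1{n(1-\mu\cos\varphi)},\qquad \frac{ds_n}{d\theta_n}=\frac{\sin\varphi}{\mu-\cos\varphi},\tag{7}$$
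*the second formula being valid where $\cos\varphi\ne\mu$.*

*Proof.* Using $n(1-a^2)=1+a^2$, we find
$$\frac{dz_n}{d\zeta}=\frac{na\,\zeta^{n-1}(\zeta^2-1)}{(\zeta-a)^2},\qquad
\frac{dz_n}{d\varphi}=-\frac{2na\,\zeta^{n+1}\sin\varphi}{(\zeta-a)^2}.$$
On the unit circle,
$$|\zeta-a|^2=\frac{(\zeta-a)(1-a\zeta)}{\zeta}=(1+a^2)(1-\mu\cos\varphi).$$
Hence $ds_n/d\varphi=2na\sin\varphi/|\zeta-a|^2$. Multiplying this by the second expression in (6), which has modulus one, gives $dz_n/d\varphi$.

Logarithmic differentiation of that expression gives
$$\frac{d\theta_n}{d\varphi}=n-\frac{1-a^2}{|\zeta-a|^2}=n-\frac1{n(1-\mu\cos\varphi)}=\frac{n\mu(\mu-\cos\varphi)}{1-\mu\cos\varphi}.$$
Dividing $ds_n/d\varphi=n\mu\sin\varphi/(1-\mu\cos\varphi)$ by the last expression completes the proof. ∎

**Theorem 3 (degrees).** *A logarithmic curve of degree $d$ exists if and only if $d$ is even and $d\ge4$. In each such degree there is a rational logarithmic curve.*

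*Proof.* Necessity follows from Corollary 1, and degree four is covered by Theorem 2. We show that $\mathcal E_n$ is logarithmic and has degree $2n+2$.

On $\mathcal E_n$ we have $w(\zeta)=z_n(1/\zeta)$. The function
$$z_nw=\frac{(1+a\zeta)(\zeta+a)}{(\zeta-a)(1-a\zeta)}$$
has degree two and is invariant under $\zeta\mapsto1/\zeta$. It therefore generates the field of invariants of this involution, which has index two in $\mathbb C(\zeta)$. The function $z_n$ is not invariant, since it has a zero at $0$ and a pole at $\infty$. Hence $\mathbb C(z_n,w)=\mathbb C(\zeta)$, and the parameterization is birational.

By Lemma 1, the arc $0<\varphi<\pi$ is logarithmic. By Theorem 1, the degree of the curve is $2\deg z_n=2n+2$. ∎

**Example 2.** For $n=2$, we obtain the sextic
$$z=\zeta^2\,\frac{\sqrt3+\zeta}{\sqrt3\,\zeta-1}.$$
It has cusps at $\varphi=0$ and $\varphi=\pi$. Between them, its arc length is $2\log(2-\sqrt3\cos\varphi)+\mathrm{const}$.

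## 5. Approximation by logarithmic curves

### 5.1. Linearization of the problem

Consider a smooth regular arc with nowhere vanishing curvature. After a rotation and possibly a reflection, we can parameterize it by its tangent angle $\theta\in[0,T]$. Then
$$dz=R(\theta)e^{i\theta}\,d\theta,\qquad ds=R(\theta)\,d\theta,$$
where $R>0$ is the radius of curvature. The total angle $T$ may exceed $2\pi$.

Both formulas are linear in $R$. This is the classical Minkowski addition of curves with parallel tangents; see [5] for its general form and [9] for its use in approximation. Logarithms are well suited to it, because a rational linear combination of logarithms is again one logarithm.

**Definition 3.** Let $\mathcal L$ be the set of real-analytic functions $R\colon[0,T]\to\mathbb R$ such that both
$$z_R(\theta)=\int_0^\theta R(\psi)e^{i\psi}\,d\psi\qquad\text{and}\qquad v_R(\theta)=\exp\int_0^\theta R(\psi)\,d\psi$$
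are algebraic over $\mathbb C(e^{i\theta})$.

Functions in $\mathcal L$ are allowed to change sign.

**Lemma 2.** *The set $\mathcal L$ is a vector space over $\mathbb Q$. If $R\in\mathcal L$ is positive, then $z_R$ is a logarithmic arc of an algebraic curve, and its arc length is $\log v_R$.*

*Proof.* For $R,S\in\mathcal L$ and $\alpha,\beta\in\mathbb Q$,
$$z_{\alpha R+\beta S}=\alpha z_R+\beta z_S,\qquad v_{\alpha R+\beta S}=v_R^\alpha v_S^\beta.$$
This proves the first statement.

The field $\mathbb C(e^{i\theta})$ is closed under complex conjugation and has transcendence degree one. The functions $x=\operatorname{Re}z_R$, $y=\operatorname{Im}z_R$ and $v_R$ are therefore all algebraic over it. If $R>0$, then $z_R$ is regular and, in particular, non-constant. It follows that $x$ and $y$ satisfy a real polynomial equation, and that $v_R$ is algebraic over $\mathbb C(x,y)$. By analyticity, the equation can be taken irreducible. The formula for the arc length follows from $|dz_R|=R\,d\theta$. ∎

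We now extract elements of $\mathcal L$ from the curves $\mathcal E_n$. On the complex disc $|\varphi-\pi|\le1$, we have $\operatorname{Re}\cos\varphi<0$, and so $|1-\mu\cos\varphi|\ge1$. Define on this disc
$$U_n(\varphi)=\varphi-\frac1{n^2}\int_\pi^\varphi\frac{d\psi}{1-\mu\cos\psi}.$$
Then $|U_n(\varphi)-\varphi|\le n^{-2}\le1/4$. By (7), the difference $\theta_n-nU_n$ is constant for real $\varphi$ in the disc.

Let $D$ be the disc $|u-\pi|<1/2$. By Rouché's theorem, for each $u\in D$ the equation $U_n(\varphi)=u$ has exactly one root $\Phi_n(u)$ in $|\varphi-\pi|<1$, and this root is simple. The function $\Phi_n$ is holomorphic, is real for real $u$, and satisfies $|\Phi_n(u)-u|\le n^{-2}$. Put
$$G_n(u)=\frac{\sin\Phi_n(u)}{\mu-\cos\Phi_n(u)},\qquad G(u)=\cot\frac u2.$$

**Lemma 3.**

1. *The functions $G_n$ are holomorphic on $D$ and converge uniformly to $G$.*
2. *If $u$ is real, $|u-\pi|<1/8$ and $n>8(T+1)$, then the function $\theta\mapsto G_n(u+\theta/n)$ belongs to $\mathcal L$.*

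*Proof.* (1) The denominator of $G_n$ has real part at least $\mu\ge\sqrt3/2$. As $n\to\infty$, we have $\mu\to1$ and $\Phi_n(u)\to u$ uniformly. Hence $G_n$ converges uniformly to $\sin u/(1-\cos u)=G(u)$.

(2) Let $R(\theta)=G_n(u+\theta/n)$ and $\varphi(\theta)=\Phi_n(u+\theta/n)$. Then $\theta_n(\varphi(\theta))=\theta+h$ for a real constant $h$. By Lemma 1,
$$z_R=e^{-ih}z_n+\mathrm{const},\qquad v_R=\mathrm{const}\cdot(1-\mu\cos\varphi)^n.$$
Both are rational functions of $\zeta=e^{i\varphi(\theta)}$. By (6), $e^{i\theta}$ is a non-constant rational function of $\zeta$. Hence $\zeta$, $z_R$ and $v_R$ are algebraic over $\mathbb C(e^{i\theta})$. ∎

### 5.2. The algorithm

Below, $\|\cdot\|_k$ denotes the norm of $C^k[0,T]$.

**Algorithm 1 (logarithmic approximation).**

*Input:* A smooth function $R\colon[0,T]\to\mathbb R$, an integer $k\ge0$ and a number $\delta>0$.

*Output:* A function $\tilde R\in\mathcal L$ with $\|\tilde R-R\|_k<\delta$.

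*Steps:*

1. [*Pass to a polynomial.*] Choose a real polynomial $P$ with $\|P-R\|_k<\delta/3$. Let $m\ge0$ be an upper bound for its degree.
2. [*Choose the nodes.*] Choose real numbers $u_0,\dots,u_m$ with $|u_j-\pi|<1/8$ such that the matrix $\big(G^{(l)}(u_j)\big)_{l,j=0}^m$ is invertible.
3. [*Match the Taylor coefficients.*] For an integer $n>8(T+1)$, consider the real linear system
$$\sum_{j=0}^mc_j\,G_n^{(l)}(u_j)=n^lP^{(l)}(0),\qquad l=0,\dots,m.\tag{8}$$
Increase $n$ until this system has a unique solution and the function
$$P_n(\theta)=\sum_{j=0}^mc_j\,G_n(u_j+\theta/n)$$
satisfies $\|P_n-P\|_k<\delta/3$.
4. [*Round the coefficients.*] Replace the $c_j$ by rational numbers so close to them that the resulting function $\tilde R$ satisfies $\|\tilde R-P_n\|_k<\delta/3$. Return $\tilde R$.

*Proof of Algorithm 1.* Step 1 is possible by the Weierstrass approximation theorem.

The meromorphic functions $G,G',\dots,G^{(m)}$ have poles of different orders at $0$. They are therefore linearly independent on every interval. Hence the vectors $\big(G(u),\dots,G^{(m)}(u)\big)$, for real $u$ with $|u-\pi|<1/8$, span $\mathbb R^{m+1}$. This justifies Step 2.

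By Lemma 3(1), the matrix of system (8) converges to the invertible matrix of Step 2. For large $n$, the system thus has a unique solution, and $c_j=O(n^m)$. Equations (8) say that $P$ is the Taylor polynomial of order $m$ of $P_n$ at $0$.

Let $\theta$ be complex with $|\theta|\le T+1$, so that $|\theta/n|<1/8$. The functions $G_n$ are uniformly bounded on $D$. Cauchy's estimates give
$$G_n(u_j+\theta/n)=\sum_{l=0}^m\frac{G_n^{(l)}(u_j)}{l!}\Big(\frac\theta n\Big)^l+O(n^{-m-1}),$$
uniformly in $\theta$. Multiplying by $c_j$ and summing over $j$, we obtain $P_n-P=O(1/n)$ on the disc $|\theta|\le T+1$. A second application of Cauchy's estimates gives $\|P_n-P\|_k=O(1/n)$. Hence Step 3 terminates.

In Step 4, the integer $n$ is fixed, so the rounding is possible. The function $\tilde R$ lies in $\mathcal L$ by Lemmas 2 and 3. The required estimate follows from the triangle inequality. ∎

**Theorem 4 (density).** *Let $\gamma$ be a smooth regular compact plane arc with nowhere vanishing curvature, parameterized by its tangent angle. For every $k$ and every $\varepsilon>0$, there is an arc $\tilde\gamma$ of an algebraic curve such that $\|\tilde\gamma-\gamma\|_k<\varepsilon$ and the arc length of $\tilde\gamma$ equals $\log v$ for a positive algebraic function $v$.*

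*Proof.* Normalize $\gamma$ as in Section 5.1, and let $R>0$ be its radius of curvature. Apply Algorithm 1 with $\delta<\min R$, and put $\tilde\gamma=\gamma(0)+z_{\tilde R}$. Then $\tilde R>0$. By Lemma 2, the arc $\tilde\gamma$ lies on an algebraic curve and has arc length $\log v_{\tilde R}$.

We have $\tilde\gamma(0)=\gamma(0)$ and $\tilde\gamma'-\gamma'=(\tilde R-R)e^{i\theta}$. Therefore $\|\tilde\gamma-\gamma\|_k\le C\delta$, where $C$ depends only on $k$ and $T$. It remains to take $\delta$ small. ∎

**Corollary 2.** *Every continuous path $[0,1]\to\mathbb R^2$ is a uniform limit of logarithmic arcs of algebraic curves.*

*Proof.* Approximate the path within $\varepsilon$ by a complex polynomial $p(t)$, and put $\gamma(t)=p(t)+\varepsilon e^{iNt}$. Then
$$\operatorname{Im}\big(\overline{\gamma'}\,\gamma''\big)=\varepsilon^2N^3+O(N^2)$$
uniformly on $[0,1]$. For large $N$, the arc $\gamma$ is thus regular and has positive curvature. Its tangent angle is an analytic function of $t$ with positive derivative. Theorem 4 with $k=0$ now gives a logarithmic arc within $3\varepsilon$ of the original path. ∎

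**Remark 1.** Theorem 4 has no analogue for closed curves. The proof of Theorem 1(3) shows that a closed regular analytic curve is never logarithmic.

## 6. Extensions

### 6.1. A rectifiable curve on a circular cylinder

Taking imaginary values of the parameter on the quartic (2) exchanges logarithms with circular arcs. This produces an algebraic curve on a circular cylinder, other than a ruling, with algebraic arc length.

**Example 3.** For $|u|<1$, put
$$A=\frac2{(3+u)(1-u)},\qquad B=\frac2{(3-u)(1+u)},\qquad \alpha=\arctan\frac{\sqrt8\,u}{3\sqrt{1-u^2}}.$$
Differentiation gives
$$\frac29(\alpha')^2=\frac{16}{(9-u^2)^2(1-u^2)}=-A'B'.$$
The algebraic space curve
$$\left(\frac{\sqrt2}3\cos\alpha,\ \frac{\sqrt2}3\sin\alpha,\ \frac{A+B}2\right)$$
therefore has squared speed $-A'B'+(A'+B')^2/4=(A'-B')^2/4$. Since $A'>0>B'$, its arc length is the rational function $(A-B)/2$.

### 6.2. Remaining questions

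The proof of Theorem 4 uses the tangent angle as a parameter. For arcs with inflection points, we have proved only uniform approximation. We do not know whether $C^k$-approximation is possible for all such arcs.

The curves produced by Algorithm 1 need not be rational. We also do not know whether Theorem 4 holds with rational curves alone.
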